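\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\hf}{\tfrac12}
\newcommand{\ep}{\varepsilon}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{Unitary representations of finite W algebras\\
for all $sl_2$ embeddings into $sl_N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tjin determined the finite dimensional unitary representations of the
simplest nonlinear finite $W$ algebra, the quadratic $sl_2$ algebra. We
solve the same problem for every $sl_2$ embedding into $sl_N$ and every real
form of the resulting algebra. The real forms are shown to be of three
kinds: signed, split and quaternionic. For the signed forms we find all
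unitary highest weight representations, of finite or infinite dimension.
Each is described by a diagram on a triangular lattice and has an
orthonormal basis of height functions in which the generators act by
explicit formulas. For a fixed finite diagram the representations are
parametrized by an open convex polyhedron in a space of polynomials. The
finite dimensional irreducible unitary representations of the split forms
are one dimensional, while the quaternionic forms have finite dimensional
complementary series.
\end{abstract}

\section*{Introduction}

A nonlinear symmetry of a quantum system acts on a Hilbert space, so one
needs to know which of its representations are unitary. For finite $W$
algebras this question is as old as the algebras themselves. In \cite{T1,T2}
Tjin attached such an algebra to every embedding of $sl_2$ into $sl_N$ and
identified it as a symmetry of a generalized Toda system. For the
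non-principal embedding into $sl_3$ one obtains Ro\v cek's algebra \cite{R}
\begin{equation}\label{quad}
[h,e]=2e,\qquad [h,f]=-2f,\qquad [e,f]=h^2+c .
\end{equation}
Theorem 1 of \cite{T2} describes its $d$ dimensional highest weight
representations $W(d;x)$ and gives the unitarity condition $x>(d-2)/3$. The
general algebras were quantized in \cite{BT,P}, and their real forms and
unitary representations were discussed in \cite{BHT}.

Much has since been learned about the complex algebras. Following Ragoucy
and Sorba \cite{RS}, Brundan and Kleshchev presented them as quotients of
shifted Yangians and classified their finite dimensional irreducible
representations \cite{BK1,BK2} (see \cite{LO} for other Lie algebras).
Gelfand-Tsetlin bases were constructed for generic highest weights in
\cite{FMO} and for relation modules in \cite{FRZ}, extending work on
Yangians \cite{NT}. Less is known about unitarity. For the trivial embedding
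there is the classification of unitary highest weight modules of $su(p,q)$
\cite{EHW,J}. For rectangular partitions, where the algebra is a quotient of
an ordinary Yangian, invariant forms on tensor products of evaluation modules
were studied in \cite{MTV,MG}. We know of no published classification for a
general embedding.

In this paper we give one. Theorem \ref{main} determines the unitary highest
weight representations of a family of real forms labelled by signs. Theorem
\ref{forms} shows that there are at most two further real forms, and Theorem
\ref{outer} treats those. Together the three theorems list all finite
dimensional irreducible unitary representations, for every embedding into
$sl_N$ and every real form, with no assumption on the central character.
Infinite dimensional representations are treated only for the signed forms
and the highest weight theory of Section 1.

Several ideas are taken from elsewhere. Representations whose matrix
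elements are square roots of residues, and whose states are subsets of a
crystal, were constructed for shifted quiver Yangians by Galakhov, Li and
Yamazaki \cite{GLY} (see also \cite{NW}). Our formula (\ref{action}) is of
this kind. Barbasch and Ciubotaru \cite{BC} exploit a self-adjoint
commutative subalgebra in a similar way for graded Hecke algebras. We also
use heaps \cite{V} and height functions of lozenge tilings \cite{Th}. The
answer in the quaternionic case resembles Tadi\'c's spherical unitary dual
of $p$-adic $GL_n$ \cite{Ta}. What we add are the exact positivity
conditions, the proof that nothing else is unitary, and the classification
of the real forms.

\section{Finite W algebras and shifted Yangians}

In this section we collect the results of \cite{BK1,BK2} that will be used.
An $sl_2$ embedding into $sl_N$ is given by a partition
$p_1\le\dots\le p_n$ of $N$. We assume $n\ge2$, since $n=1$ gives a
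commutative algebra. Put $v_i=p_1+\dots+p_i$ and $\mu_i=p_{i+1}-p_i$, and let
$(c_{ij})$ be the Cartan matrix of $sl_n$.

The shifted Yangian $Y$ is generated by $e_{i,k},f_{i,k}$ ($1\le i<n$,
$k\ge0$) and the coefficients of the series
\[
A_i(u)=u^{v_i}(1+\tau_iu^{-1}+\beta_iu^{-2}+\cdots),\qquad 1\le i\le n .
\]
Set $A_0=1$ and
\[
H_i(u)=\frac{A_{i-1}(u)A_{i+1}(u)}{A_i(u-\hf)A_i(u+\hf)}
      =\sum_{k}H_{i,k}\,u^{-k-1}.
\]
The relations are
\begin{gather}
[A_i(u),A_j(u')]=0,\qquad [e_{i,k},f_{j,l}]=-\delta_{ij}H_{i,k+l},\label{r1}\\
[A_i(u),f_{j,l}]=-\delta_{ij}\sum_{k\ge0}(u+\hf)^{-k-1}f_{i,k+l}\,A_i(u),
\label{r2}\\
[f_{i,k+1},f_{j,l}]-[f_{i,k},f_{j,l+1}]
=\hf c_{ij}(f_{i,k}f_{j,l}+f_{j,l}f_{i,k}),\label{r3}\\
\operatorname{Sym}_{k_1,\dots,k_{1-c_{ij}}}
[f_{i,k_1},\dots[f_{i,k_{1-c_{ij}}},f_{j,l}]\dots]=0\qquad(i\ne j),\label{r4}
\end{gather}
together with the relations obtained from (\ref{r2})--(\ref{r4}) by replacing
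$f$ with $e$ and reversing all products. This is the presentation of
\cite{BK1}, as reproduced in \cite[\S2]{FMO}, after the substitution
\begin{gather*}
A_i(u)=\prod_{j\le i}D_j(u+\tfrac{i+1}2-j),\qquad D_j(u)=u^{p_j}d_j(u),\\
f_{i,k}=\sum_{l}\tbinom kl(\tfrac i2)^{k-l}f_i^{(l+1)},\qquad
e_{i,k}=\sum_{l}\tbinom kl(\tfrac i2)^{k-l}e_i^{(\mu_i+l+1)} .
\end{gather*}
The finite $W$ algebra $\widehat W$ of $gl_N$ is the quotient of $Y$ in which
$A_1(u)$ is a polynomial. The finite $W$ algebra of $sl_N$ is
$W=\widehat W/(\tau_n)$, and $\widehat W\cong W\otimes\C[\tau_n]$. Weights
always refer to the elements $E_{ii}=\tau_i-\tau_{i-1}$, where $\tau_0=0$.
Note that $[\tau_i,f_{j,k}]=-\delta_{ij}f_{j,k}$. We need three known facts.

\medskip\noindent
(A) {\em PBW theorem} \cite{BK1}. For every pair $(i,j)$, $\widehat W$ has
generators with the weight of the matrix unit $E_{ij}$ and with conformal
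weights
\[
\Delta=\hf|p_i-p_j|+1,\ \hf|p_i-p_j|+2,\ \dots,\ \hf(p_i+p_j).
\]
Ordered monomials (lowering, then diagonal, then raising generators) form a
basis. Those of total conformal weight $\le\Delta$ span the term $F_\Delta$
of a filtration with $[F_\Delta,F_{\Delta'}]\subset F_{\Delta+\Delta'-1}$.
This is the canonical filtration of \cite{BK1}, shifted by a linear function
of the weight. The $k$th coefficient of $A_i$ lies in $F_k$, and
$e_{i,k},f_{i,k}\in F_{\mu_i/2+k+1}$. The elements $e_{i,0},f_{i,0}$ are the
lowest generators of their weights, and the generators with $|i-j|>1$ are
iterated commutators. The generators with $\Delta=1$ are matrix units
$E_{ij}$ with $p_i=p_j$. They span the Lie algebra of a block diagonal group
$G\subset GL_n$, which acts on $\widehat W$ and $W$ by filtered automorphisms
$\Ad g$. Only the scalars act trivially.

\medskip\noindent
(B) {\em Highest weights} \cite[Ch.~5, 6]{BK2}. Let
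$\lambda_i(u)\in u^{p_i}(1+u^{-1}\C[[u^{-1}]])$ for $1\le i\le n$. There is an
irreducible $Y$-module $L(\lambda)$ with a vector $v\neq0$ such that
\[
e_{i,k}v=0,\qquad A_i(u)v=\alpha_i(u)v,\qquad
\alpha_i(u)=\prod_{j\le i}\lambda_j(u+\tfrac{i+1}2-j).
\]
It is a $\widehat W$-module if and only if all $\lambda_i$ are polynomials,
and its weight spaces are then finite dimensional. Every finite dimensional
irreducible $\widehat W$-module is of this form. The eigenvalue of $H_i(u)$
on $v$ is
\[
h_i(u)=\lambda_{i+1}(u-\tfrac i2)/\lambda_i(u-\tfrac i2).
\]

\noindent
(C) The coefficients of $A_n(u)$ generate the centre of $\widehat W$
\cite[Thm.~6.10]{BK2}. No nonzero element of $\widehat W$, or of $W$, acts
as zero in all its modules $L(\lambda)$. Indeed, the Miura map embeds
$\widehat W$ into a tensor product of algebras $U(gl_q)$ \cite{BK1}, and
generic tensor products of their finite dimensional irreducible modules stay
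irreducible over $\widehat W$ \cite[\S3]{FMO}.

\begin{Lemma}\label{unique}
\begin{enumerate}
\item Suppose that operators $A_i(u),e_{i,k},f_{i,k}$ act irreducibly on a
space $V$ and satisfy (\ref{r1}), (\ref{r2}) and the $e$-version of
(\ref{r2}). If $V$ contains a vector $v$ as in (B), then $V\cong L(\lambda)$.
\item Let $h_i$ be rational, with monic denominator $C_i$ in lowest terms.
Then $y^k\mapsto f_{i,k}v$ identifies $\C[y]/(C_i(y))$ with the span of the
$f_{i,k}v$ in $L(\lambda)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The stated relations suffice to move every $e$ to the right and every $f$ to
the left. The universal module for these relations generated by $v$ is
therefore spanned by monomials in the $f$'s applied to $v$. It is graded by
weight with top component $\C v$, so it has only one irreducible quotient.
Both $V$ and $L(\lambda)$ are such quotients. For part 2,
$\sum g_kf_{i,k}v$ vanishes if and only if all $e$'s kill it. By (\ref{r1})
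this says that $(\sum g_ku^k)h_i(u)$ is a polynomial.
\end{proof}

By a {\em real form} we mean an antilinear anti-automorphism $*$ of order two
which preserves the filtration. A module is {\em unitary} if it has a
positive definite Hermitian form for which $x^*$ is the adjoint of $x$.
Inspection of the relations gives the {\em signed} real forms
\[
*_\ep:\qquad A_i(u)\mapsto A_i(u),\quad f_{i,k}\mapsto\ep_ie_{i,k},\quad
e_{i,k}\mapsto\ep_if_{i,k}\qquad(\ep_i=\pm1),
\]
where $*$ is applied to the coefficients of a series.

\section{Unitary highest weight representations}

In this section we fix the real form $*_\ep$ and work with $\widehat W$. The
condition $\tau_n=0$ that defines $W$ can always be met by a translation of
$u$. Given $\lambda$, put
\[
\Psi_i(u)=-\ep_ih_i(u),\qquad 1\le i<n .
\]

\subsection*{Diagrams}

A {\em site} is a point $s=(i,a)\in\Z\times\R$ with $1\le i<n$. If the
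$\Psi_i$ are real rational functions, we define the pole order $o_s\in\Z$ and
the sign $\sgn_s=\pm1$ by
\[
\Psi_i(u)\sim\sgn_s\,C\,(u-a)^{-o_s}\quad(u\to a),\qquad C>0 .
\]
The three {\em steps}
\[
\eta_1=(1,-\hf),\qquad\eta_2=(-1,-\hf),\qquad\eta_3=(0,1)
\]
generate a triangular lattice, and the only relation between them is
$\eta_1+\eta_2+\eta_3=0$. Two points are {\em adjacent} if they differ by
some $\pm\eta_k$. Sites $(i,a)$ and $(j,b)$ are {\em close} if $i=j$ and
$0<|a-b|<1$, or if $|i-j|=1$ and $|a-b|<\hf$. Close sites never differ by a
lattice vector. Two sites {\em interact} if they are equal, adjacent or close.

A {\em diagram} $D$ consists of a set $S$ of sites, no two of them close, and
a set of arrows of the form $s\to s+\eta_k$ between points of $S$, subject to
the three conditions below. A {\em lozenge} from $s$ to $w=s+\eta_j+\eta_k$
($j\ne k$) consists of the four arrows $s\to s+\eta_j\to w$ and
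$s\to s+\eta_k\to w$.
\begin{itemize}
\item[(D1)] There is no oriented cycle, and each site can be reached from
only finitely many sites.
\item[(D2)] If $s$ and $w=s+\eta_j+\eta_k$ ($j\neq k$) lie in $S$, there is
an arrow $w\to s$ or a lozenge from $s$ to $w$.
\item[(D3)] At most two lozenges end at any site.
\end{itemize}
The diagram may be empty or disconnected. For $s\in S$ put
\[
\chi(s)=1-\#\{\text{arrows ending at }s\}+\#\{\text{lozenges ending at }s\},
\]
and let $\kappa(s)$ be the number of arrows and lozenges ending at $s$ which
do not use the step $\eta_3$. For a site $t\notin S$, the hexagon of points
adjacent to $t$ meets $S$ in a number of arcs. Let $-\chi(t)$ be the number
of these arcs which contain more points $t-\eta_k$ than points $t+\eta_k$.

A {\em height function} is a finitely supported map $m:\Z\times\R\to\Z_{\ge0}$
which vanishes outside $S$, does not increase along arrows, and differs by at
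most one at adjacent points. We write $m\pm s$ for the function obtained by
changing $m(s)$ by $\pm1$. For any finitely supported $m$ put
\begin{equation}\label{alpham}
\alpha_i^m(u)=\alpha_i(u)\prod_a
\left(\frac{u-a-\hf}{u-a+\hf}\right)^{m(i,a)} .
\end{equation}
Different $m$ give different tuples $(\alpha^m_i)$. Let $\Psi_i^m$ be the
result of substituting these functions into $-\ep_iH_i$, and for $s=(i,a)$
let $R_s(m)$ be the residue of $\Psi^m_i$ at $a$.

\begin{Theorem}\label{main}
\begin{enumerate}
\item The $\widehat W$-module $L(\lambda)$ is unitary for $*_\ep$ if and only
if the polynomials $\lambda_i$ are real, all poles of the $\Psi_i$ are real,
and there is a diagram $D$ such that
\begin{equation}\label{cond}
o_s=\chi(s),\ \ \sgn_s=(-1)^{\kappa(s)}\quad(s\in S),\qquad
o_t\le\chi(t)\quad(t\notin S).
\end{equation}
\item The diagram is then unique. The module has an orthonormal basis
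$|m\rangle$ labelled by the height functions of $D$, and
\begin{equation}\label{action}
A_i(u)|m\rangle=\alpha_i^m(u)|m\rangle,\qquad
f_{i,k}|m\rangle=\sum_{s=(i,a)}a^k\sqrt{R_s(m)}\;|m+s\rangle ,
\end{equation}
where the sum is over those $s$ for which $m+s$ is a height function. The
module is finite dimensional if and only if $S$ is finite.
\item Let $D$ be a finite diagram, and let $B$ be the set of $a$ with
$(1,a)\in S$ and $(1,a-1)\notin S$. The unitary highest weights with diagram
$D$ are exactly those given by
\[
\lambda_1(u)=Q_0(u)\prod_{a\in B}(u-a+\hf),\qquad
\Psi_i(u)=Q_i(u)\prod_{a\in\R}(u-a)^{-\chi(i,a)} .
\]
Here $Q_0$ is any real monic polynomial of degree $p_1-|B|$. For $i\ge1$,
$Q_i$ is any real polynomial of degree $q_i=\mu_i+\sum_a\chi(i,a)$ with
leading coefficient $-\ep_i$ such that, for all $(i,a)\in S$,
\begin{equation}\label{ineq}
\sigma(i,a)\,Q_i(a)>0,\qquad
\sigma(i,a)=(-1)^{\kappa(i,a)+\sum_{b>a}\chi(i,b)} .
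\end{equation}
\end{enumerate}
\end{Theorem}

The conditions (\ref{ineq}) are linear in the coefficients of $Q_i$, so they
define an open convex polyhedron. It is nonempty exactly when $q_i$ is at
least the number of sign changes in the sequence formed by the
$\sigma(i,a)$, in increasing order of $a$, followed by $-\ep_i$. Together
with $|B|\le p_1$ this decides which finite diagrams occur for a given
embedding. Every finite diagram occurs once $p_1$ and the $\mu_i$ are large.

\subsection*{Examples}

For $n=2$ a finite diagram is a finite set $S\subset\R$ with mutual distances
at least one. Put $P(u)=\prod_{a\in S}(u-a)$. The theorem says that
$L(\lambda)$, with $\lambda$ real, is finite dimensional and unitary if and
only if for some such $S$
\[
h_1(u)=Q(u)\frac{P(u-1)}{P(u)},\qquad Q\in\R[u],\qquad \ep_1Q>0\text{ on }S .
\]

Now take the partition $(1,2)$, $\ep_1=-1$ and $\tau_2=0$. The elements
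$h=2\tau_1$, $f=\frac2{\sqrt3}f_{1,0}$, $e=f^*$ and $c=(1+4\beta_2)/3$ satisfy
(\ref{quad}). Since $|B|\le1$, we have $S=\{a,a+1,\dots,a+d-2\}$, and the
dimension is $d$. Write $Q=u-x$. Then $\tau_2=0$ gives $a=1-\hf(d+x)$. The
highest weight is $h=d+x-1$, and $c=\frac13(1-d^2)-x^2$. For $d\ge2$ the
condition $Q<0$ on $S$ reads $x>(d-2)/3$, which is the result of
\cite{T1,T2}. For $d=1$ there is no condition.

As an example of higher rank take the partition $(1,1,2,2)$ of $6$,
$\ep=(+,-,+)$, and the diagram $(1,0)\to(2,-\hf)\leftarrow(3,0)$. Part 3
gives the single highest weight
\[
\lambda=\big(u+\hf,\ u-\hf,\ (u-\hf)(u+\tfrac32),\ (u-\hf)(u+\hf)\big).
\]
There are five height functions, so $L(\lambda)$ is unitary of dimension five.

\subsection*{Construction of the representations}

Replacing $m$ by $m+s$, where $s=(j,a)$, multiplies $\Psi_j^m$ and
$\Psi_{j\pm1}^m$ by
\begin{equation}\label{factor}
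\frac{u-a+1}{u-a-1}\qquad\text{and}\qquad\frac{u-a-\hf}{u-a+\hf}
\end{equation}
respectively. These factors have poles at the sites $s+\eta_k$ and zeros at
the sites $s-\eta_k$. Their leading Laurent coefficient is negative exactly
at $s$, $s+\eta_1$, $s+\eta_2$, $s-\eta_3$ and the sites close to $s$. The
pole order and sign of $\Psi^m$ at a site $t$ are therefore
\begin{align}
o_t(m)&=o_t+\sum_{k=1}^3\big(m(t-\eta_k)-m(t+\eta_k)\big),\label{order}\\
\sgn_t(m)&=\sgn_t\cdot
(-1)^{m(t)+m(t-\eta_1)+m(t-\eta_2)+m(t+\eta_3)+\sum m(t')},\label{sign}
\end{align}
where $t'$ runs over the sites close to $t$.

Call a finite subset of $S$ {\em closed} if it contains the tail of every
arrow whose head it contains. Its indicator function is a height function.

\begin{Lemma}\label{comb}
\begin{enumerate}
\item If $m\ne0$ is a height function, so is $m-s$ for some $s$.
\item For a site $t\notin S$, the maximum of
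$\sum_k(m(t-\eta_k)-m(t+\eta_k))$ over all height functions is $-\chi(t)$. It
is attained at the indicator function of a closed set.
\end{enumerate}
\end{Lemma}

\begin{proof}
For part 1, among the sites where $m$ is largest choose one with no arrow to
another such site.

In part 2, $m$ takes the values $0$ and $1$ on the hexagon around $t$. If two
consecutive points $t+\eta_j$ and $t-\eta_k$ of the hexagon lie in $S$, then
(D2) gives an arrow from the first to the second, because the alternative
lozenge would contain $t$. Pairing consecutive points, we see that an arc
counted by $-\chi(t)$ contributes at most $1$, and any other arc at most $0$.

Let $Z$ be the smallest closed set containing the counted arcs. It suffices
to show that $Z$ contains no further point $t+\eta_j$. From such a point
there would be a path to a point of the hexagon which is neither equal nor
consecutive to it. With $\{j,k,l\}=\{1,2,3\}$, the displacement is
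$2\eta_k+2\eta_l$, $2\eta_k+\eta_l$ or $\eta_k+2\eta_l$, so the path uses both
$\eta_k$ and $\eta_l$. By (D1) and (D2), two consecutive arrows of different
directions belong to a lozenge, so the steps of a path can be permuted.
Putting $\eta_k,\eta_l$ first gives a path through $t$, which is impossible.
\end{proof}

Now assume the conditions in part 1 of the theorem. For later use we allow
the $\lambda_i$ to be real rational functions.

We first locate the poles of $\Psi^m$. Give each edge $(s,t)$ with
$t=s+\eta_k$ the {\em mark} $m(s)-m(t)+\delta$, where $\delta=1$ if $t\in S$
and the edge is not an arrow, and $\delta=0$ otherwise. By (D2), a finitely
supported function $m\ge0$ on $S$ is a height function if and only if all
marks are $0$ or $1$. The marks around a lattice triangle with a vertex in
$S$ add up to $1$. Indeed, the sum does not depend on $m$, so take $m=0$. If
all three vertices are in $S$, then (D1) and (D2) show that exactly one edge
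is not an arrow. If two are in $S$, the edge between them is an arrow by
(D2). In this case, and when only one vertex is in $S$, the edge entering
$S$ is the only one with mark $1$. (The edges with mark $1$ are thus the
short diagonals of a lozenge tiling.)

Let $m$ be a height function and $s\in S$. The marks of the six edges at $s$
add up to $\chi(s)+2$ for $m=0$, and hence to $o_s(m)+2$ in general. Two
consecutive edges cannot both have mark $1$. So $o_s(m)\le1$, with equality in
just two cases:
\begin{itemize}
\item[(i)] The three incoming edges have mark $1$. This says that $m+s$ is a
height function.
\item[(ii)] The three outgoing edges have mark $1$. Then $m(s)>0$ by (D3), so
this says that $m-s$ is a height function.
\end{itemize}
Let $\nu(m)$ be the sum of the marks of the edges joining $s$ to $s-\eta_1$,
$s-\eta_2$ and $s+\eta_3$. We have $\nu(0)\equiv\kappa(s)$ modulo $2$, so
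(\ref{sign}) gives $\sgn_s(m)=(-1)^{\nu(m)}$. The residue is therefore
positive in case (i) and negative in case (ii). By Lemma \ref{comb} and
(\ref{cond}), $\Psi^m$ has no poles outside $S$.

Define $A_i$ and $f_{i,k}$ by (\ref{action}), and put
$e_{i,k}=\ep_if_{i,k}^*$. All sums are finite, since $\Psi^m$ has finitely
many poles. Relation (\ref{r2}) follows from (\ref{alpham}), and its
$e$-version follows by taking adjoints. By (\ref{factor}),
$R_s(m)=-R_s(m-s)$ in case (ii). Hence
\[
\langle m|[f_{i,k}^*,f_{i,l}]|m\rangle
=\sum_{\text{poles }a}a^{k+l}R_{(i,a)}(m).
\]
This is the coefficient of $u^{-k-l-1}$ in $\Psi_i^m$, as (\ref{r1}) requires.

It remains to consider the matrix element of $[f^*_{i,k},f_{j,l}]$ from $m$ to
$m+t-s$, where $s\ne t$. If $s$ and $t$ are adjacent, both terms vanish: the
edge between them is incoming for one site and outgoing for the other, so
they cannot both be in case (i) or both in case (ii). Otherwise $m+t$ and
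$m'=m-s$ are both height functions, and the two terms cancel because
\[
R_t(m'+s)R_s(m'+t)=R_t(m')R_s(m')
\]
by (\ref{factor}). This proves (\ref{r1}).

The $A_i$ separate the basis vectors, and by Lemma \ref{comb} every basis
vector is linked to $|0\rangle$ by nonzero matrix elements. The action is
therefore irreducible, and Lemma \ref{unique} identifies it with
$L(\lambda)$. The spectrum of the $A_i$ determines the set of height
functions. This set determines $D$: the union of the supports is $S$, and an
edge $(s,t)$ in $S$ is an arrow exactly when $m(s)\ge m(t)$ for all $m$.
Height functions are bounded by $n$, so there are finitely many exactly when
$S$ is finite. We have proved sufficiency in part 1, and part 2.

\subsection*{Every unitary module has a diagram}

Let $V=L(\lambda)$ be unitary.

\medskip\noindent{\em Step 1: local structure.}
The coefficients of the $A_i$ are commuting self-adjoint operators on finite
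dimensional weight spaces. They can be diagonalized, and $\lambda$ is real.
Let $\xi$ be a joint eigenvector with eigenvalues $\alpha_i'(u)$. On the span
of the $f_{j,l}\xi$, relation (\ref{r2}) gives
\[
A_j(u)=\alpha_j'(u)\big(1-(u+\hf-y)^{-1}\big),\qquad
y\,f_{j,l}\xi=f_{j,l+1}\xi .
\]
The operator $y$ is a real linear combination of coefficients of $A_j$, so it
is well defined and self-adjoint. Diagonalize it and proceed by induction
from $v$. We obtain $V=\bigoplus V_m$, where $m\ge0$ is finitely supported
and $A_i=\alpha_i^m$ on $V_m$, and
\[
f_{j,l}=\sum_{s=(j,a)}a^lf_s,\qquad f_s:V_m\to V_{m+s}.
\]
The components of (\ref{r1}) show that $[f_s^*,f_t]=0$ for $s\ne t$. They also
show, for $V_m\ne0$, that the principal part of $\Psi_i^m$ equals
$\sum_{s=(i,a)}[f_s^*,f_s]/(u-a)$ on $V_m$. So all poles of $\Psi^m$ are real
and simple, and $[f_s^*,f_s]=R_s(m)$ on $V_m$.

Relation (\ref{r3}) gives $f_s^2=0$. The positive semidefinite operators
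$f_s^*f_s$ and $f_sf_s^*$ thus have product zero and difference $R_s(m)$. They
must equal $\max(R_s(m),0)$ and $\max(-R_s(m),0)$. For $V_m\neq0$ call $s$
{\em addable} if $R_s(m)>0$ and {\em removable} if $R_s(m)<0$. If $s$ is
addable at $m$, then $V_{m+s}\ne0$ and $s$ is removable at $m+s$, and
conversely. Nothing is removable at $0$.

If $s\ne t$ are both addable at $m$, then $f_s^*f_tf_s=R_s(m)f_t\ne0$ on
$V_m$. So $t$ is still addable at $m+s$, and by (\ref{order}) and
(\ref{sign}) the two sites do not interact. In the same way, two removable
sites do not interact, and each stays removable when the other is removed.

\medskip\noindent{\em Step 2: a partially ordered set.}
Start from $m=0$ and keep adding addable sites, in the order in which they
became addable. In the resulting finite or infinite sequence, every site
that becomes addable is eventually added. Let $\mathcal P$ be the set of terms
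of the sequence. Order it by the transitive closure of the rule that $x<y$
when $x$ precedes $y$ and their sites interact. For a finite order ideal $I$,
let $m_I(s)$ be the number of its elements at the site $s$. We claim that
$V_{m_I}\ne0$, that the addable sites at $m_I$ are those of the minimal
elements of $\mathcal P\setminus I$, and that the removable sites are those of
the maximal elements of $I$.

Let $x$ be minimal in $\mathcal P\setminus I$. Then $I$ and the part of the
sequence before $x$ contain the same elements interacting with $x$. By
(\ref{order}) and (\ref{sign}), $\Psi^{m_I}$ has a simple pole with positive
residue at the site of $x$. By induction $V_{m_I}\neq0$ for all $I$, and the
listed sites are addable or removable as claimed.

Conversely, let $s$ be addable at $m_I$, and add the elements of
$\mathcal P\setminus I$ in the order of the sequence. By Step 1, $s$ stays
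addable and nothing added interacts with it, until an element at $s$ is
reached. That element is then minimal in $\mathcal P\setminus I$. For a
removable site, argue in the same way while removing the elements of $I$ in
reverse order.

\medskip\noindent{\em Step 3: covers are steps.}
Write $x\lessdot y$ if $y$ covers $x$. Let $s,t$ be their sites and
$I=\{z<y\}\setminus\{x\}$. The sites interact, and $t$ is addable at $m_I+s$.
We have $t\ne s$, since $s$ is removable there. We have $t\ne s-\eta_k$, since
otherwise $o_t(m_I)=2$. If $t$ were close to $s$, it would be removable at
$m_I$ by (\ref{sign}). Then $I$ would have a maximal element $y'$ at $t$, and
$y'\lessdot x$ would again be a cover between close sites. Repeating this
gives an infinite descending chain, which is impossible. Hence $t=s+\eta_k$
for some $k$.

It follows that the sites of comparable elements differ by a lattice vector.
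So no two sites occurring in $\mathcal P$ are close. Note also that an element
has at most one cover in each direction, because the elements at one site
form a chain.

\medskip\noindent{\em Step 4: steps can be permuted.}
Let $x\lessdot y\lessdot z$ have steps $\eta_j,\eta_k$, where
$\{j,k,l\}=\{1,2,3\}$. We show by induction on $z$ that there is a chain
$x\lessdot y'\lessdot z$ with steps $\eta_k,\eta_j$. By the induction
hypothesis, the steps of a saturated chain that ends strictly below $z$ can
be permuted. Such a chain starting at $x$ cannot use both $\eta_j$ and
$\eta_k$, since after reordering it would pass through $y$ and $z$.

Let $s$ and $w$ be the sites of $x$ and $z$. To reach $w$, $w+\eta_j$,
$w+\eta_k$ or $w-\eta_l$ from $s$, both steps are needed. So the only elements
of the interval $[x,z)$ which interact with $z$ are $x$, $y$ and possibly the
cover $y'$ of $x$ in direction $\eta_k$. If $y'$ occurs, choose $y''$ with
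$y'\le y''\lessdot z$. Then $y''$ is $y$ or $y'$. Since $y$ and $y'$ are
incomparable, $y''=y'$ and we are done.

Suppose that $y'$ does not occur. Put $I=\{z'<z\}$ and $I'=I\setminus[x,z)$.
The contributions of $x$ and $y$ to (\ref{order}) cancel, so
$o_w(m_{I'})=o_w(m_I)=1$. The site $w$ is not addable at $m_{I'}$, because the
first element at $w$ outside $I'$ is $z$, and $z>x\notin I'$. So $w$ is
removable, and $I'$ has a maximal element $z^-$ at $w$. The sites $w$ and $s$
are adjacent, and $I'$ contains everything below $x$. Hence
$z^-\lessdot x\lessdot y$, with steps $\eta_l,\eta_j$. By induction there is an
$x'\ne x$ with $z^-\lessdot x'\lessdot y$. But then $x'\in I'$, contradicting
the maximality of $z^-$.

\medskip\noindent{\em Step 5: the diagram.}
Let $S$ be the set of sites occurring in $\mathcal P$, and let $\hat s$ be the
first element at $s\in S$. For $s,t\in S$ with $t=s+\eta_k$, draw an arrow
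$s\to t$ if $\hat s<\hat t$. Then (D1) is clear.

A saturated chain between two elements at the same site uses all three
steps. By Step 4 it can be routed through any adjacent site. Hence, at a site
$t$ adjacent to $s$, no element other than $\hat t$ can lie below $\hat s$.
In particular the first elements form an ideal.

To check (D2), let $s$ and $w=s+\eta_j+\eta_k$ be in $S$ with no arrow
$w\to s$. Then $\hat s<\hat w$. A saturated chain between them can be made to
start with $\eta_j,\eta_k$ in either order. After these two steps it is at
$w$, so it has reached $\hat w$. This gives the lozenge.

The elements of $I=\{x<\hat s\}$ at sites adjacent to $s$ thus correspond to
the arrows and lozenges ending at $s$. Since $s$ is addable at $m_I$,
equations (\ref{order}) and (\ref{sign}) give $o_s=\chi(s)$ and
$\sgn_s=(-1)^{\kappa(s)}$. If three lozenges ended at $s$, we would have
$\chi(s)=1$ and $\kappa(s)=3$, and $s$ would be removable at $0$. So (D3)
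holds. Finally, the indicator function of a closed set is of the form $m_I$,
and by Step 2 $\Psi^{m_I}$ has no pole at a site $t\notin S$. Lemma
\ref{comb} now gives $o_t\le\chi(t)$. This completes the proof of part 1.

\medskip\noindent{\em Proof of part 3.}
The description of the $\Psi_i$ is a restatement of (\ref{cond}) and of the
reality conditions. Given these $\Psi_i$ and a real monic polynomial
$\lambda_1$ of degree $p_1$, the remaining $\lambda_i$ are determined as
rational functions, and (\ref{action}) constructs the $Y$-module
$L(\lambda)$. It is a $\widehat W$-module if and only if all $\alpha_1^m$ are
polynomials.

Sites of the first row are adjacent to points outside $S$, so $m\le1$ there.
By (D2), sites $(1,a)$ and $(1,a+1)$ of $S$ are joined by an arrow. On the
maximal run $a,a+1,\dots$ starting at $a\in B$, the function $m$ is therefore
the indicator of an initial segment, of length $r$ say. The run contributes
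$(u-a-r+\hf)/(u-a+\hf)$ to (\ref{alpham}). The case $r>0$ occurs, and the pole
is not cancelled by any other run. So the condition is that $u-a+\hf$ divides
$\alpha_1=\lambda_1$ for all $a\in B$. \qed

\section{The remaining real forms}

In this section we find all real forms of $W$ and complete the list of finite
dimensional unitary representations. The relations are also preserved by the
{\em split} real form
\begin{gather*}
*_\R:\qquad A_i(u)\mapsto(-1)^{v_i}A_i(-u),\\
f_{i,k}\mapsto(-1)^{k+1}f_{i,k},\qquad e_{i,k}\mapsto(-1)^{\mu_i+k+1}e_{i,k}.
\end{gather*}
Suppose that $n$ is even and $p_j=p_{j+1}$ for all odd $j$. Let $g_\HH\in G$ be
block diagonal with blocks
$\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. We then also
have the {\em quaternionic} real form $*_\HH=\Ad g_\HH\circ*_\R$.

\begin{Theorem}\label{forms}
Let $*_+$ be the signed form with all $\ep_i=1$, and put
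$\omega=*_\R\circ*_+$.
\begin{enumerate}
\item Every automorphism of the filtered algebra $W$ is $\Ad g$ or
$\Ad g\circ\omega$ with $g\in G$.
\item Every real form of $W$ is conjugate under $G$ to some $*_\ep$, to $*_\R$
or to $*_\HH$.
\end{enumerate}
\end{Theorem}

\begin{proof}
On the Lie algebra of $G$, the map $*_+$ is Hermitian conjugation and $*_\R$ is
$x\mapsto-\bar x$. Therefore
\begin{equation}\label{conj}
*_+\circ\Ad g=\Ad(g^\dagger)^{-1}\circ*_+,\qquad
*_\R\circ\Ad g=\Ad\bar g\circ*_\R .
\end{equation}
Also $\omega^2$ is $\Ad$ of a diagonal matrix. So the maps in part 1 form a
group. We reduce a given automorphism $\phi$ to the identity by composing it
with elements of this group.

{\em Weights.} The space $F_1$ is a reductive Lie algebra, so we may assume
that $\phi$ preserves its Cartan subalgebra spanned by $1$ and the $\tau_i$.
Then $\phi$ acts linearly on weights. Its action on the indecomposable
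elements of the graded polynomial ring $\operatorname{gr}W$ shows that it
permutes the roots of $sl_n$ and preserves the lists of conformal weights in
(A). Automorphisms of this root system are permutations up to sign, and
$\omega$ acts as $-1$. So we may assume that $\phi$ acts by a permutation,
which is trivial if $n=2$. For $n\ge3$ the permutation preserves all sums
$p_i+p_j$ with $i\neq j$, hence all $p_i$, and so it lies in $G$. Thus we may
assume that $\phi$ preserves every weight space.

{\em Highest weights.} Let $\mathfrak h=\{x\in\C^N:\sum x_a=0\}$, and divide
the coordinates into blocks of sizes $p_1,\dots,p_n$. Let the $j$th block
consist of the zeros of $\lambda_j(u+\frac{n+1}2-j)$. This identifies the set
of highest weights of $W$ with $X=\mathfrak h/\mathfrak S_p$, where
$\mathfrak S_p\subset\mathfrak S_N$ is the Young subgroup. Let $W_0$ be the
weight zero subalgebra, and let $\gamma:W_0\to\C[X]$ give the eigenvalue on
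the highest vector. By (A) and (B), $\gamma$ is onto, and its kernel is
spanned by the ordered monomials which contain a raising generator.
Equivalently, the kernel is $\sum_{\rho>0}W_{-\rho}W_\rho$, which $\phi$
preserves. So $\phi$ acts on $\C[X]$. By (C) it preserves the subring
$\C[\mathfrak h]^{\mathfrak S_N}$.

Nontrivial normal subgroups of $\mathfrak S_N$ are transitive, so
$\mathfrak S_p$ contains none. Hence $\C(\mathfrak h)$ is the Galois closure of
$\C(X)$ over $\C(\mathfrak h)^{\mathfrak S_N}$. It follows that $\phi$ lifts to
an automorphism of the integral closure $\C[\mathfrak h]$ which normalizes
$\mathfrak S_N$. The lift permutes the reflecting hyperplanes. It therefore
sends each $x_a-x_b$ to a multiple of another such difference, and is linear.
An automorphism of $\mathfrak S_N$ which preserves transpositions is inner. By
Schur's lemma the lift is $x\mapsto\zeta\,\pi(x)$, with $\zeta\in\C^\times$ and
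$\pi\in\mathfrak S_N$.

By Lemma \ref{unique}, the weight space of $L(\lambda)$ spanned by the
$f_{i,k}v$ has dimension less than $p_i$ exactly when $\lambda_i$ and
$\lambda_{i+1}$ have a common zero. This locus is the union of the hyperplanes
$x_b-x_a=1$, with $a$ in block $i$ and $b$ in block $i+1$. It is preserved by
$\phi$ for every $i$. So either $\zeta=1$ and $\pi\in\mathfrak S_p$, or
$\zeta=-1$, $n=2$, $p_1=p_2$ and $\pi$ exchanges the blocks. For $N=2$ both
maps are trivial. For $N>2$ the second map is also induced by $\omega$
composed with the transposition in $G$, since this automorphism preserves
weights and acts nontrivially on the centre. We may thus assume that
$\gamma\circ\phi=\gamma$.

{\em Generators.} By (A), $e_{i,0}$ and $f_{i,0}$ span the lowest filtered
pieces of their weight spaces, so $\phi$ rescales them. After composing with
a diagonal matrix, $\phi$ fixes all $f_{i,0}$. Since
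$\gamma([e_{i,0},f_{i,0}])\ne0$, it fixes the $e_{i,0}$. Since $\gamma$ is
injective on $F_1\cap W_0$, it fixes the $\tau_i$. Hence $\phi$ is the identity
on $F_1$ and commutes with $G$.

The space $K=(\phi-1)(F_2\cap W_0)$ lies in $\ker\gamma$ and is stable under
the permutation matrices in $G$. Its elements have the form
$\sum k_{ij}E_{ji}E_{ij}$, summed over $i<j$ with $p_i=p_j$. If
$p_i=p_{i+1}$, applying the transposition $(i,i+1)$ and then $\gamma$ gives
$k_{i,i+1}=0$. Any pair $\{i,j\}$ in the sum can be permuted into a
consecutive pair, so $K=0$. Thus $\phi$ fixes the $\beta_i$. By (\ref{r2}),
\[
f_{i,l+1}=-[\beta_i,f_{i,l}]+f_{i,l}(\hf-\tau_i),
\]
so $\phi$ fixes all $f_{i,l}$, and likewise all $e_{i,l}$. Now $\phi(A_i(u))$
and $A_i(u)$ obey the same relation (\ref{r2}) and agree on highest vectors.
They agree on every $L(\lambda)$, and by (C) they are equal. This proves
part 1.

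By part 1, a real form is $\Ad g\circ*_+$ or $\Ad g\circ*_\R$. In the first
case (\ref{conj}) shows that $g(g^\dagger)^{-1}$ is a scalar, and we can
rescale $g$ to be Hermitian. Conjugation by $\Ad k$ replaces $g$ with
$kgk^\dagger$. So we can make $g$ diagonal with entries $\pm1$, which gives
some $*_\ep$. In the second case $g\bar g$ is a scalar, necessarily real, and
we can rescale so that $g\bar g=\pm1$. Conjugation replaces $g$ with
$kg\bar k^{-1}$. The normal forms of real and quaternionic structures on a
vector space give $g=1$ or $g=g_\HH$.
\end{proof}

A {\em string} of length $k$ and centre $z$ is the set
$\{z-\frac{k-1}2,\,z-\frac{k-3}2,\dots,z+\frac{k-1}2\}$. Call a polynomial
{\em reflective} if its multiset of zeros is invariant under
$z\mapsto-\bar z$. As before, $C_j$ is the denominator of $h_j$.

\begin{Theorem}\label{outer}
\begin{enumerate}
\item $L(\lambda)$ is finite dimensional and unitary for $*_\R$ if and only if
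each $\lambda_i$ divides $\lambda_{i+1}$ and all $\alpha_i$ are reflective. It
is then one dimensional.
\item $L(\lambda)$ is finite dimensional and unitary for $*_\HH$ if and only if
the following conditions hold.
\begin{enumerate}
\item For odd $j$, $h_j(u)=P_j(u-1)/P_j(u)$ with $P_j$ a polynomial. Its
multiset of zeros is a union of strings with purely imaginary centres, and of
pairs of strings of equal length with centres $z$ and $-\bar z$, where
$0<\operatorname{Re}z<\hf$.
\item For even $i\le n$, $\alpha_i$ is reflective.
\item For even $i<n$, $h_i(u)$ is a polynomial divisible by
$C_{i-1}(u+\hf)\,C_{i+1}(u+\hf)$.
\end{enumerate}
The dimension is then $\prod(k+1)$, where $k$ runs over the lengths of all the
strings in (a).
\end{enumerate}
\end{Theorem}

\begin{proof}
For $*_\R$ each $\tau_i$ is skew-adjoint and has imaginary eigenvalues. Since
$e_{i,k}$ and $f_{i,k}$ shift these by $\pm1$, they act as zero. So the module
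is one dimensional. By Lemma \ref{unique} this happens exactly when all $h_i$
are polynomials. Unitarity then says that the $\alpha_i$ are reflective.

For $*_\HH$ and even $i$, the map $\Ad g_\HH$ fixes $A_i$. In a finite
dimensional irreducible unitary module the same argument gives
$e_{i,k}=f_{i,k}=0$, and $A_i$ is then the scalar $\alpha_i$. For odd $j$, the
elements $x_k^+=(-1)^ke_{j,k}$ and $x_k^-=(-1)^kf_{j,k}$ satisfy the relations
of the Yangian $Y(sl_2)$, with Cartan series $H_j(-u)$. These copies of
$Y(sl_2)$ commute with each other. The operator $a_j=A_j/\alpha_j$ is
determined by
\[
a_j(u-\hf)\,a_j(u+\hf)=h_j(u)/H_j(u),
\]
so it belongs to the $j$th copy. Hence the module is a tensor product
$\bigotimes_{j\ \rm odd}V_j$ of finite dimensional irreducible
$Y(sl_2)$-modules with highest weights $h_j$.

Conversely, take such a tensor product, and set $e_{i,k}=f_{i,k}=0$ and
$A_i=\alpha_i$ for even $i$. By Lemma \ref{unique} this is $L(\lambda)$ if and
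only if $H_i=h_i\,a_{i-1}\otimes a_{i+1}$ is a polynomial for all even $i<n$.
The denominator of the operator $a_j(u)$ is exactly $C_j(u+\hf)$. It divides
this polynomial by (B), applied to the partition $(\deg C_j,\deg C_j)$ with
$\lambda_1=C_j(u+\hf)$. It is no smaller, because $a_j=1-(u+\hf-y)^{-1}$ on the
subspace $\C[y]/(C_j)$ of Lemma \ref{unique}. Pole orders add in a tensor
product, so we obtain condition (c). The module is unitary if and only if (b)
holds and each $V_j$ is unitary.

To decide the last point we use the following facts from \cite{CP}. The
algebra $Y(sl_2)$ is generated by $sl_2$ and a copy $J(x)$ of the adjoint
representation. Here $J(x_0^\pm)=x_1^\pm-\frac14(x_0^\pm h+hx_0^\pm)$ with
$h=[x_0^+,x_0^-]$. The coproduct of $J(x)$ is
\[
J(x)\otimes1+1\otimes J(x)+\hf[x\otimes1,\Omega],
\]
where $\Omega$ is the Casimir tensor. Let $U_k(z)$ be the $(k+1)$ dimensional
irreducible $sl_2$-module with $J(x)=-zx$. It corresponds to the string of
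length $k$ and centre $z$. A tensor product of such modules is irreducible,
in any order, unless the union of two of the strings is a string longer than
both. Every finite dimensional irreducible module is such a product, uniquely
up to the order of the factors. Its highest weight is $P(u-1)/P(u)$, where the
zeros of $P$ are the points of the strings.

The form $*_\R$ sends $x$ to $-\bar x$ and $J(x)$ to $J(\bar x)$. So $*_\HH$
sends $x$ to $x^\dagger$ and $J(x)$ to $-J(x^\dagger)$. This commutes with the
coproduct, and the Hermitian dual of $U_k(z)$ is $U_k(-\bar z)$. Thus $V_j$ has
a nondegenerate invariant Hermitian form exactly when it is a product of
factors $U_k(z)$ with $z$ imaginary and of factors
$U_k(z)\otimes U_k(-\bar z)$ with $\operatorname{Re}z>0$. The form is unique up
to a real scalar and is the product of the forms on these factors. It is
definite if and only if each of them is.

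Factors of the first kind are unitary. On a factor of the second kind, the
form is given, relative to the standard inner product, by the intertwiner to
$U_k(-\bar z)\otimes U_k(z)$. On the component of spin $k-r$, $0\le r\le k$,
this $R$-matrix has the eigenvalue \cite{CP}
\[
\prod_{l=0}^{r-1}\frac{k-l-\theta}{k-l+\theta},\qquad
\theta=\pm2\operatorname{Re}z ,
\]
where the sign depends on conventions and plays no role. All these numbers
are positive exactly when $\operatorname{Re}z<\hf$. So (a) is necessary. It is
also sufficient. Two strings that violate the irreducibility condition have
centres differing by a real number of absolute value at least one, and this
cannot happen for the strings in (a).
\end{proof}

\end{document}
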